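\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}

\title{Finite index subgroups of residually free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\St}{\mathrm{St}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}

\begin{document}

\maketitle

\begin{abstract}
Nikolaev and Serbin showed that one can decide whether a f.g. subgroup of a f.g. fully residually free group has finite index. We extend their theorem to residually free groups and find the exact range in which it holds. The index of a finitely presentable subgroup of any f.g. residually free group can be computed. In a residually free group $G$ of type $\F_k$, $k \geq 1$, finiteness of the index of subgroups of type $\F_k$ can be decided within a computable time bound if and only if $G$ contains no direct product of $k+1$ non-abelian free groups. The same condition is necessary and sufficient for the Greenberg-Stallings Theorem to hold for such subgroups. On the way we prove that no algorithm separates presentations of the trivial group from presentations of non-trivial finite groups.
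\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

A group is {\it residually free} if each of its non-trivial elements survives in some free quotient, and {\it fully residually free} if any finitely many of them survive in a common free quotient. Finitely generated (f.g.) fully residually free groups are also called {\it limit groups}. The f.g. residually free groups are exactly the f.g. subgroups of finite direct products of limit groups (see \cite{BMR, KM}).

Nikolaev and Serbin \cite{NS} found an algorithm which decides whether a f.g. subgroup of a limit group has finite index, and they deduced an analogue of the Greenberg-Stallings Theorem. Delgado and Ventura \cite{DV} solved the finite index problem in products of a free and a free abelian group. The method of folded graphs behind these results was extended to quasi-convex subgroups of automatic groups in \cite{KMW}. On the other hand, the problem is undecidable in $F_2 \times F_2$, where $F_2$ is free of rank two, by the work of Mihailova \cite{Mih} and Miller \cite{Mil}. So the word ``fully'' cannot simply be dropped.

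Finitely presentable subgroups behave better. Bridson, Howie, Miller and Short \cite{BHMS1, BHMS2} described their structure, and gave partial algorithms which find their presentations and solve their membership problem (see also \cite{BW}). Recall that a group is of {\it type $\F_k$} if it has a classifying space with finite $k$-skeleton, so that $\F_1$ means finitely generated and $\F_2$ means finitely presentable. Residually free groups of type $\F_k$ are characterized by the theorems of Kochloukova \cite{Ko} and of Cohen and Shusterman \cite{CS}.

In this paper we determine how far the theorem of \cite{NS} extends. Subgroups are always given by finite generating sets. Denote by $m(G)$ the largest $m$ such that $G$ contains the direct power $F_2^m$. If $G$ is a limit group then $m(G) \leq 1$.

We first show that one procedure computes $|G:H|$ for every f.g. residually free group $G$ and every finitely presentable $H \leq G$ (Theorem \ref{th:index}). This contains the theorem of \cite{NS}, since f.g. subgroups of limit groups are finitely presentable. The procedure may run forever on other subgroups. A second algorithm halts on every input, and decides whether $|G:H| < \infty$ provided that $H$ is of type $\F_{m(G)}$ (Theorem \ref{th:total}). Both algorithms combine \cite{NS} with the structure theory mentioned above.

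Our main result (Theorem \ref{th:main}) is that this is optimal in every individual group.
\begin{quote}
{\it Let $k \geq 1$ and let $G$ be a residually free group of type $\F_k$. An algorithm which always halts, and which decides whether $|G:H| < \infty$ for all subgroups $H$ of type $\F_k$, exists if and only if $m(G) \leq k$. Such an algorithm computing $|G:H|$ exists if and only if $m(G) \leq 1$.}
\end{quote}
The hypothesis on $G$ excludes nothing of interest, since otherwise no subgroup of type $\F_k$ has finite index. The case $k = 1$ says that the statement of \cite{NS} holds in a f.g. residually free group exactly when it does not contain $F_2 \times F_2$. The case $k=2$ shows that for finitely presentable subgroups of $F_2^3$ the problem is solvable, but not within any computable time bound. We also prove that the Greenberg-Stallings Theorem holds for the subgroups of type $\F_k$ exactly when $m(G) \leq k$ (Theorem \ref{th:gs}).

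For $k \geq 2$ the usual undecidability arguments are of no help, because Mihailova's subgroup is not finitely presentable when it comes from an infinite proper quotient of a free group. Computations have to be encoded in presentations of {\it finite} groups, and this is the main new ingredient (Theorem \ref{th:finite}). It implies that the largest order of a finite group with a presentation of length at most $n$ outgrows every computable function, as was suggested by Shipman \cite{Sh}.

\section{Preliminaries}
\label{sec:prelim}

We collect here the notation and the known results used below.

\subsection{Limit groups}

The following facts are standard (see \cite{CG, KM}). Limit groups are torsion-free and of type $\F_k$ for all $k$. Two non-commuting elements of a limit group generate $F_2$, and a non-abelian subgroup has trivial centralizer. In a non-abelian limit group all non-trivial normal subgroups, and hence all subgroups of finite index, are non-abelian.

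\begin{theorem}
\label{th:limit}
Let $L$ be a limit group given by a finite presentation, and let $H \leq L$ be given by a finite generating set.
\begin{enumerate}
\item {\rm \cite{GW}} One can solve the word problem in $L$ and compute a finite presentation of $H$ on the given generators.
\item {\rm \cite{NS}} One can decide whether $|L:H| < \infty$.
\item {\rm \cite{NS}} If $H$ has finite index in $G_1, G_2 \leq L$ then it has finite index in $\langle G_1, G_2 \rangle$.
\item {\rm \cite{W}} $H$ is a retract of a subgroup of finite index in $L$.
\end{enumerate}
\end{theorem}

\subsection{Embedding theorems}

As an input, a f.g. residually free group $G$ is a finite subset of a direct product of limit groups, each given by a finite presentation. Every such $G$ has a description of this kind \cite{BMR}. If $G$ is given by a finite presentation then such a description can be computed \cite[Theorem C]{BHMS2}. Generators of subgroups are given as words in the generators of $G$.

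Throughout,
\begin{equation}
\label{eq:product}
\Gamma = A \times D, \qquad D = L_1 \times \cdots \times L_n, \qquad n \geq 0,
\end{equation}
where $A$ is f.g. abelian and the $L_i$ are non-abelian limit groups. We write $p_0$, $p_i$ and $p_I$ for the projections to $A$, to $L_i$ and to $L_I = \prod_{i \in I} L_i$, where $I \subseteq [1,n]$. A subgroup $S \leq \Gamma$ is {\it subdirect} if $p_i(S) = L_i$ for all $i \in [1,n]$, and {\it full} if $S \cap L_i \neq 1$ for all $i \in [1,n]$. No condition is put on the factor $A$. If $S$ is subdirect then $S \cap L_i$ is normal in $L_i$.

The image of $S$ in $D$ is denoted by $\overline{S}$. Since $S \cap A$ is f.g. abelian, $S$ is of type $\F_k$ if and only if $\overline{S}$ is.

\begin{theorem}
\label{th:vs}
Let $2 \leq k \leq n$ and $S \leq D$.
\begin{enumerate}
\item {\rm \cite{BHMS1, Ko}} If $S$ is full, subdirect and of type $\F_k$, then $|L_I : p_I(S)| < \infty$ whenever $|I| = k$.
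\item {\rm \cite{BHMS2, CS}} If $|L_I : p_I(S)| < \infty$ whenever $|I| = k$, then $S$ is of type $\F_k$.
\end{enumerate}
\end{theorem}

For $k = 2$ the second statement is Theorem A of \cite{BHMS2}. For $k \geq 3$ it is a case of the Virtual Surjection Theorem of \cite{CS}, which has another proof in \cite{Ku}. By the remark above, both statements also hold for $S \leq \Gamma$.

\subsection{Algorithms and machines}
\label{subs:machines}

An algorithm is {\it total} if it halts on every input. When we say that it solves a problem for a class of subgroups, its output on other subgroups is irrelevant. A total algorithm exists if and only if some partial algorithm solves the problem, on that class, in time bounded by a computable function of the input length.

By a {\it machine} we mean a deterministic Turing machine of the following kind. Its tape has cells $0,1,2,\ldots$, and its alphabet $\Sigma$ contains the blank $0$ and at least one more letter. It starts in a state $q_0$ at cell $0$ of the blank tape, and never moves left from cell $0$. It has two halting states, $\mathrm{acc}$ and $\mathrm{rej}$. For every other state $q$ and every $a \in \Sigma$ there is one instruction, which replaces $a$ by some $b$, changes the state, and moves the head right or left. The state $\mathrm{acc}$ is reached only with a blank tape and the head at cell $0$.

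Any Turing machine can be effectively put in this form without changing the outcome or shortening the run. Hence, by the usual diagonal argument, {\it no total algorithm answers ``yes'' on all accepting machines and ``no'' on all rejecting ones}.

\section{Finite index criteria}
\label{sec:criteria}

\subsection{Reduced pairs}

A pair of f.g. groups $H \leq G \leq \Gamma$ is called {\it reduced} if $H$ is full and subdirect. In this case so is $G$.

\begin{lemma}
\label{le:full}
Let $S \leq \Gamma$ be subdirect and $i \in [1,n]$. Then $S \cap L_i = 1$ if and only if $S \cap \ker p_j \leq \ker p_i$ for some $j \in [1,n]$, $j \neq i$. Given finitely many generators of $S$, this condition can be checked effectively.
\end{lemma}
{\it Proof.} The condition is sufficient because $L_i \leq \ker p_j$. Suppose that it fails. Then $N_j = p_i(S \cap \ker p_j)$ is a non-trivial normal subgroup of $L_i$ for each $j \in [0,n]$, $j \neq i$; for $j = 0$ it contains $[L_i,L_i]$. Non-trivial normal subgroups of $L_i$ have trivial centralizers, so the iterated commutator of all the $N_j$ is non-trivial. It is the image of the iterated commutator of the normal subgroups $S \cap \ker p_j$ of $S$, which lies in their intersection $S \cap L_i$.

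To check the inclusion for a given $j$, compute a presentation of $p_j(S)$ on the generators of $S$, and evaluate its relators in $L_i$.

\hfill $\square$

\begin{lemma}
\label{le:reduce}
There is a total algorithm which, given f.g. residually free groups $H \leq G$, either correctly reports that $|G:H| = \infty$, or finds a subgroup $G'$ of finite index in $G$ containing $H$, the number $|G:G'|$, and an embedding of $G'$ in a product (\ref{eq:product}) for which the pair $H \leq G'$ is reduced.
\end{lemma}
{\it Proof.} Replace each of the given limit groups by the projection of $G$ to it, and collect the abelian ones into $A$. Now $G$ is subdirect in a product (\ref{eq:product}). By Theorem \ref{th:limit} we can test whether all $|L_i : p_i(H)|$ are finite. If they are not, then $|G:H| = \infty$.

Otherwise, compute the action of $G$ on the finite set $\prod_i L_i / p_i(H)$ by coset enumeration. This gives the index and generators of
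$$G' = \{g \in G \mid p_i(g) \in p_i(H),\ i \in [1,n]\}.$$
Replace each $L_i$ by $p_i(H)$. Then $H$ and $G'$ are both subdirect.

Use Lemma \ref{le:full} to look for $i$ with $H \cap L_i = 1$. If there is none, the pair is reduced. If there is one and $G' \cap L_i \neq 1$, then $G'$ has an infinite subgroup meeting $H$ trivially, so $|G:H| = \infty$. If $G' \cap L_i = 1$, then $G'$ embeds in the product of the other factors, and we delete $L_i$ and repeat.

\hfill $\square$

\smallskip

Taking $H = G$ we see that every f.g. residually free group is full and subdirect in some product (\ref{eq:product}).

\begin{lemma}
\label{le:m}
If $S \leq \Gamma$ is full and subdirect then $m(S) = n$.
\end{lemma}
{\it Proof.} Each $S \cap L_i$ contains $F_2$, so $m(S) \geq n$. If $F_2^m \leq S$ then each of the $m$ factors has non-abelian image in some $L_i$. Two of them cannot have non-abelian images in the same $L_i$, since these images commute. Hence $m \leq n$.

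\hfill $\square$

\subsection{Finite index conditions}

The next lemma is the commutator argument of \cite[Section 3]{BHMS2}, with an abelian factor allowed. As usual, $\gamma_c$ denotes the $c$-th term of the lower central series.

\begin{lemma}
\label{le:nilp}
Let $S \leq \Gamma$ be f.g., full and subdirect. Suppose that $S$ is finitely presentable or $n \leq 1$. Then there are normal subgroups $W_i \lhd L_i$, $i \in [1,n]$, such that $W_i \leq S$ and $L_i / W_i$ is virtually nilpotent. Finite presentations of the groups $L_i / W_i$ can be computed from generators of $S$.
\end{lemma}
{\it Proof.} By Theorem \ref{th:vs}, each $p_{\{i,j\}}(S)$ has finite index in $L_i \times L_j$. Hence
$$M_i = \bigcap_{j \in [1,n],\ j \neq i} \left( p_{\{i,j\}}(S) \cap L_i \right)$$
is a normal subgroup of finite index in $L_i$, and coset enumeration finds generators for it. For $n = 1$ put $M_1 = L_1$. Let $W_i = \gamma_{n+1}(M_i)$.

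Take $x_1, \ldots, x_{n+1} \in M_i$. Choose $h_j \in S$ with $p_i(h_j) = x_j$, and such that $p_j(h_j) = 1$ if $j \in [1,n]$, $j \neq i$. All coordinates of $[h_1, \ldots, h_{n+1}]$ except the $i$-th are trivial, including the one in $A$. So $[x_1, \ldots, x_{n+1}] \in S$, and $W_i \leq S$. Finally, $W_i$ is the normal closure of the finitely many left-normed commutators of length $n+1$ in the generators of $M_i$.

\hfill $\square$

\begin{theorem}
\label{th:index}
There is a partial algorithm which, given f.g. residually free groups $H \leq G$, computes $|G:H| \in \mathbb{N} \cup \{\infty\}$ whenever $H$ is finitely presentable or $m(G) \leq 1$.
\end{theorem}
{\it Proof.} By Lemmas \ref{le:reduce} and \ref{le:m} we may assume that the pair is reduced, and that Lemma \ref{le:nilp} applies to $H$. Put $W = W_1 \times \cdots \times W_n$. We have a finite presentation of the virtually nilpotent group $\Gamma / W$, and $|G:H| = |G/W : H/W|$.

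In a virtually polycyclic group given by a finite presentation one can solve the membership problem and compute the Hirsch length of a f.g. subgroup \cite{BCRS}. The index is finite if and only if $G/W$ and $H/W$ have the same Hirsch length. In that case we list the cosets using the membership test.

\hfill $\square$

\smallskip

The only step above which may fail to terminate is the coset enumeration in Lemma \ref{le:nilp}. Under a stronger finiteness assumption it can be avoided. We use the following consequence of the transfer: if $N \lhd L$ has finite index, then every homomorphism $N \to \Q$ which is invariant under conjugation by $L$ extends to $L$.

\begin{prop}
\label{pr:criterion}
Let $H \leq G \leq \Gamma$ be a reduced pair, with $H$ of type $\F_n$. The following statements are equivalent:
\begin{enumerate}
\item $|G:H| < \infty$,
\item the images of $H$ and $G$ span the same subspace of $H_1(\Gamma;\Q)$.
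\end{enumerate}
\end{prop}
{\it Proof.} (1) $\Rightarrow$ (2) is clear. Suppose that $|G:H| = \infty$. The group $\overline{H}$ has finite index in $D$, by Theorem \ref{th:vs} if $n \geq 2$ and trivially otherwise. Since
\begin{equation}
\label{eq:index}
|G:H| = |\overline{G} : \overline{H}| \cdot |G \cap A : H \cap A|,
\end{equation}
there is a homomorphism $\chi : A \to \Q$ which vanishes on $H \cap A$ but not on $G \cap A$. The restriction of $\chi p_0$ to $H$ induces a homomorphism $\nu : \overline{H} \to \Q$.

The subgroup $N_i = \overline{H} \cap L_i$ is normal of finite index in $L_i$. The restriction of $\nu$ to $N_i$ is invariant under $L_i = p_i(H)$, so it extends to $\nu_i : L_i \to \Q$. The homomorphism $\sum_i \nu_i p_i$ agrees with $\nu$ on the finite index subgroup $\prod_i N_i$, and hence on $\overline{H}$. Thus $\chi p_0 - \sum_i \nu_i p_i : \Gamma \to \Q$ vanishes on $H$ but not on $G \cap A$, and (2) fails.

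\hfill $\square$

\begin{theorem}
\label{th:total}
There is a total algorithm which, given f.g. residually free groups $H \leq G$, decides whether $|G:H| < \infty$ whenever $H$ is of type $\F_{m(G)}$.
\end{theorem}
{\it Proof.} Run the algorithm of Lemma \ref{le:reduce}. If it returns a reduced pair, test condition (2) of Proposition \ref{pr:criterion} by linear algebra. Both steps always halt. The answer is correct since $n \leq m(G)$ by Lemma \ref{le:m}.

\hfill $\square$

\section{Finite groups associated with machines}
\label{sec:finite}

In this section we attach to a machine a presentation which defines a finite group whenever the machine halts. We first do this for rings, and then pass to Steinberg groups. The second step is a known way of turning finitely presented rings into finitely presented groups. It rests on \cite{KMc}, and was recently used to construct periodic groups (see \cite{OAI}).

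\subsection{The ring of a machine}

Fix a machine $\M$. As is customary, we treat its tape as a pair of stacks. After $t$ steps the head is at some cell $i \leq t$, and all cells from $t$ on are blank. Let $q_t$ be the state, $\alpha_t$ the word in the cells $i-1, \ldots, 0$, and $\beta_t$ the word in the cells $i, \ldots, t-1$. Then $|\alpha_t| + |\beta_t| = t$. Write $\beta_t 0 = a \beta'$, so that $a$ is the scanned letter. If the next instruction writes $b$, then
\begin{equation}
\label{eq:step}
(\alpha_{t+1}, \beta_{t+1}) =
\begin{cases}
(b \alpha_t,\ \beta') & \text{for a move to the right,} \\
(\alpha',\ c b \beta') & \text{for a move to the left, where } \alpha_t = c \alpha'.
\end{cases}
\end{equation}

Let $\Phi$ be the free associative unital algebra over the field $\mathbb{F}_2$ on the symbols
$$e,\ \lambda,\ \mu, \qquad l_a,\ r_a,\ \bar l_a,\ \bar r_a \quad (a \in \Sigma), \qquad f_q \quad (q \text{ a state}).$$
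We call $l_a, r_a$ {\it pushes} and $\bar l_a, \bar r_a$ {\it pops}. For a word $\alpha = a_1 \cdots a_j$ put $l_\alpha = l_{a_1} \cdots l_{a_j}$, and define $r_\alpha$ similarly. Put
$$\pi_a = l_a \bar l_a, \qquad \sigma_a = r_a \bar r_a, \qquad h = \Big(1 - \sum_a \pi_a\Big)\Big(1 - \sum_a \sigma_a\Big).$$
For an instruction $\iota$ which reads $a$ and writes $b$, let $q(\iota)$ and $q'(\iota)$ be its old and new states. Put $O_\iota = l_b \bar r_a$ if it moves right, and $O_\iota = \sum_c r_c r_b \bar l_c \bar r_a$ if it moves left.

Let $R = R(\M)$ be the quotient of $\Phi$ by the following relations, for all $a, b \in \Sigma$ and all states $q$.
\begin{enumerate}
\item[(R1)] $e^2 = e$, \ $l_a e = r_a e = 0$, \ $e \bar l_a = e \bar r_a = 0$, \ $\bar l_a l_b = \bar r_a r_b = \delta_{ab}(1-e)$, \ $l_a r_b = r_b l_a$.
\item[(R2)] $e l_a = l_a \bar r_b e r_b$, \ $e r_b = r_b \bar l_a e l_a$.
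\item[(R3)] $\pi_a$ commutes with $e$, $r_b$ and $\sigma_b$; \ $\sigma_b$ commutes with $e$ and $l_a$.
\item[(R4)] $\lambda = e + \lambda r_0$, \ $\lambda = e \lambda$, \ $\mu = \mu e$, \ $\mu \lambda (1 - \sigma_0) = 1 - \sigma_0$.
\item[(R5)] $f_q = \delta_{q q_0}\, e + \sum_{\iota :\, q'(\iota) = q} O_\iota f_{q(\iota)} r_0$.
\item[(R6)] $f_{\mathrm{acc}} = \lambda h$, \ $f_{\mathrm{rej}}\, r_0 = 0$.
\end{enumerate}
This is a finite presentation, and it is computable from $\M$.

For the rest of this subsection suppose that $\M$ halts after $T$ steps. The relations are modelled on the following finite $\Phi$-modules $Y_j$, $j \in [0,T]$. A basis of $Y_j$ consists of the pairs of words $(\alpha,\beta)$ with $|\alpha| + |\beta| \leq j$. The {\it level} of such a pair is $t = j - |\alpha| - |\beta|$. The generators act as follows.
\begin{itemize}
\item $e$ is the projection onto level $0$.
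\item $l_a$ and $r_a$ put the letter $a$ in front of $\alpha$ and of $\beta$ respectively. They vanish on level $0$.
\item $\bar l_a$ and $\bar r_a$ delete an initial letter $a$ from $\alpha$ and from $\beta$ respectively. They give $0$ if that word does not begin with $a$.
\item On level $t$ we have $\lambda(\alpha,\beta) = (\alpha, 0^t \beta)$ and $f_q(\alpha,\beta) = \delta_{q q_t} (\alpha_t \alpha, \beta_t \beta)$.
\item On level $0$ the operator $\mu$ deletes all initial blanks of $\beta$. It vanishes on the other levels.
\end{itemize}

\begin{lemma}
\label{le:model}
If $\M$ accepts then $Y_T$ is an $R$-module, and $\dim R > T$.
\end{lemma}
{\it Proof.} Relations (R1) and (R4) are immediate. Both $\bar r_b e r_b$ and $\bar l_a e l_a$ are the projection onto level $1$, which gives (R2). The operator $\pi_a$ is the projection onto the pairs in which $\alpha$ begins with $a$, and $\sigma_a$ is the analogous projection for $\beta$. This gives (R3).

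Relation (R5) is clear on level $0$. On level $t+1$ we have
$$f_{q(\iota)} r_0 (\alpha,\beta) = \delta_{q(\iota) q_t} (\alpha_t \alpha, \beta_t 0 \beta).$$
This vector is killed by $O_\iota$ unless $\iota$ is the instruction executed at step $t+1$. For that instruction its image is $(\alpha_{t+1} \alpha, \beta_{t+1} \beta)$ by (\ref{eq:step}), as required.

Finally, $h$ is the projection onto the pair of empty words, which is the only pair of level $T$. Since $\alpha_T$ is empty and $\beta_T = 0^T$, we get $f_{\mathrm{acc}} = \lambda h$. Also $f_{\mathrm{rej}} = 0$, so (R6) holds. The pair of empty words generates $Y_T$, hence $\dim R \geq \dim Y_T > T$.

\hfill $\square$

\smallskip

Now let $V$ be an arbitrary left $R$-module. Define subspaces
$$V_0 = eV, \qquad V_{t+1} = \{x \in V \mid ex = 0,\ r_0 x \in V_t\}.$$

\begin{lemma}
\label{le:levels}
Every push kills $V_0$ and maps $V_{t+1}$ injectively into $V_t$. Every pop maps $V_t$ into $V_{t+1}$.
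\end{lemma}
{\it Proof.} By (R1), the kernel of every push is exactly $V_0$. We show by induction on $t$ that for all $x \in V$ and $a,b \in \Sigma$
\begin{equation}
\label{eq:lr}
l_a x \in V_t \iff r_b x \in V_t.
\end{equation}
Observe that (\ref{eq:lr}) allows one to replace $r_0$ by any push in the definition of $V_{t+1}$.

For $t = 0$ both sides say that $l_a r_b x = 0$. Let $t > 0$. By the induction hypothesis, the left side says that $e l_a x = 0$ and $r_b l_a x \in V_{t-1}$, and the right side says that $e r_b x = 0$ and $l_a r_b x \in V_{t-1}$. These are equivalent by (R1) and (R2). This proves (\ref{eq:lr}), and with it the statement about pushes.

Since $\pi_a$ commutes with $e$ and $r_0$, it preserves every $V_t$. So does $\sigma_a$, which commutes with $e$ and $l_0$. If $x \in V_t$ then $e \bar l_a x = 0$ and $l_a (\bar l_a x) = \pi_a x \in V_t$. Hence $\bar l_a x \in V_{t+1}$. The same argument applies to $\bar r_a$.

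\hfill $\square$

\begin{lemma}
\label{le:simulate}
If $t \leq T$ and $x \in V_t$, then $\lambda x = r_0^t x$ and $f_q x = \delta_{q q_t} l_{\alpha_t} r_{\beta_t} x$. Moreover, $V_{T+1} = 0$.
\end{lemma}
{\it Proof.} For $t = 0$ the formulas follow from (R4) and (R5), since $ex = x$ and $r_0 x = 0$. Let $x \in V_{t+1}$, where $t < T$. Then $ex = 0$ and $r_0 x \in V_t$. By induction, $\lambda x = \lambda r_0 x = r_0^{t+1} x$ and
$$f_q x = \sum_{\iota :\ q(\iota) = q_t,\ q'(\iota) = q} O_\iota\, l_{\alpha_t} r_{\beta_t 0}\, x.$$
The pushes $l_a$ and $r_b$ commute, and $\bar l_a l_b$ and $\bar r_a r_b$ act as $\delta_{ab}$ on $V_j$ for $j \geq 1$. Therefore only the instruction executed at step $t+1$ can contribute to the sum, and by (\ref{eq:step}) it contributes $l_{\alpha_{t+1}} r_{\beta_{t+1}} x$.

By (R1) we have $h r_0 = 0$. So (R6) gives $f_{q_T} r_0 = 0$, whichever of the halting states $q_T$ is. For $x \in V_{T+1}$ we obtain $l_{\alpha_T} r_{\beta_T} r_0 x = 0$. A product of $T+1$ pushes is injective on $V_{T+1}$ by Lemma \ref{le:levels}, so $x = 0$.

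\hfill $\square$

\smallskip

Call $x \in V_j$, $j \in [0,T]$, a {\it root} if it is killed by all pops.

\begin{lemma}
\label{le:roots}
For every root $x \in V_j$ the linear map $Y_j \to V$ given by $(\alpha,\beta) \mapsto l_\alpha r_\beta x$ is a homomorphism of $\Phi$-modules. The images of these maps span $V$.
\end{lemma}
{\it Proof.} The map sends level $t$ into $V_t$. So it commutes with $e$ and the pushes, and by Lemma \ref{le:simulate} also with $\lambda$ and all $f_q$. By (R1) it commutes with $\bar l_a$ on pairs in which $\alpha$ is non-empty. If $\alpha$ is empty then
$$\bar l_a r_\beta x = \bar l_a \pi_a r_\beta x = \bar l_a r_\beta \pi_a x = 0,$$
as required. The same argument works for $\bar r_a$.

It remains to consider $\mu$. It vanishes on positive levels in both modules, because $\mu = \mu e$. Every basis vector of level $0$ in $Y_j$ lies in the image of $\lambda (1 - \sigma_0)$, and the identity $\mu \lambda (1 - \sigma_0) = 1 - \sigma_0$ holds in both modules. So the map commutes with $\mu$.

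Let $V'$ be the sum of all the images. It is a submodule of $V$. We show that $V_t \subseteq V'$ by descending induction, starting from $V_{T+1} = 0$. Let $x \in V_t$, $t \leq T$. By (R1) we have $\bar l_a (1 - \sum_b \pi_b) = \bar r_a (1 - \sum_b \sigma_b) = 0$, and by (R3) the two factors of $h$ commute. Hence $hx \in V_t$ is a root. Also
$$x - hx \in \sum_a l_a V_{t+1} + \sum_a r_a V_{t+1} \subseteq V'$$
by Lemma \ref{le:levels}. Thus $x \in V'$.

In particular $eV \subseteq V'$, so $e = 0$ on $V/V'$. On this quotient (R4) gives first $\lambda = 0$ and then $\sigma_0 = 1$. For a letter $c \neq 0$ we get $r_c = \sigma_0 r_c = 0$, and so $1 = 1 - e = \bar r_c r_c = 0$. Hence $V = V'$.

\hfill $\square$

\begin{prop}
\label{pr:ring}
If $\M$ rejects then $R(\M) = 0$. If $\M$ accepts after $T$ steps then $T < |R(\M)| < \infty$.
\end{prop}
{\it Proof.} Apply Lemma \ref{le:roots} to $V = R$. An element of $\Phi$ which annihilates the finite module $Y_0 \oplus \cdots \oplus Y_T$ annihilates $R$, so it is zero in $R$. Hence $R$ is finite. If $\M$ accepts, the lower bound follows from Lemma \ref{le:model}.

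If $\M$ rejects then $f_{\mathrm{acc}}$ kills every root $x$, by Lemma \ref{le:simulate}. Since $\sigma_0 x = 0$ and $hx = x$, relations (R4) and (R6) give
$$x = \mu \lambda x = \mu \lambda h x = \mu f_{\mathrm{acc}}\, x = 0.$$
So $R = 0$ by Lemma \ref{le:roots}.

\hfill $\square$

\subsection{From rings to groups}

For an associative unital ring $B$, the Steinberg group $\St_5(B)$ has generators $x_{ij}(a)$, where $a \in B$ and $i, j \in [1,5]$ are distinct, and relations
$$x_{ij}(a) x_{ij}(b) = x_{ij}(a+b), \qquad [x_{ij}(a), x_{jk}(b)] = x_{ik}(ab) \quad (i \neq k),$$
$$[x_{ij}(a), x_{kl}(b)] = 1 \quad (j \neq k,\ i \neq l).$$
It is perfect, and it maps to $\mathrm{GL}_5(B)$ by sending $x_{ij}(a)$ to the corresponding elementary matrix. We need two facts.
\begin{enumerate}
\item[(S1)] If $B$ is a finitely presented ring then $\St_5(B)$ is finitely presented \cite{KMc}.
\item[(S2)] If $B$ is finite then $\St_5(B)$ is finite.
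\end{enumerate}
To see (S2), note that a finite ring has stable rank $1$. So $\St_5(B)$ embeds in the stable Steinberg group $\St(B)$, by injective stability for $K_2$ \cite{vdK}. Since $K_2(B)$ is central in $\St(B)$ \cite[Theorem 5.1]{Milnor}, the kernel of $\St_5(B) \to \mathrm{GL}_5(B)$ is central. A perfect group whose center has finite index is finite, by Schur's theorem.

\begin{theorem}
\label{th:finite}
There are a finite set $X$, a word $s$ over $X^{\pm 1}$, and an algorithm which assigns to each machine $\M$ a finite presentation $Q_\M = \langle X \mid Z_\M \rangle$, such that
\begin{enumerate}
\item if $\M$ rejects then $Q_\M$ is trivial,
\item if $\M$ accepts after $T$ steps then $T < |Q_\M| < \infty$, and $s$ has order $2$ in $Q_\M$.
\end{enumerate}
\end{theorem}
{\it Proof.} Let $g_1, \ldots, g_d$ be the generators of $R(\M)$, and let $B$ be the ring of $d \times d$ matrices over $R(\M)$. It is presented by adjoining to $R(\M)$ matrix units $E_{ij}$ which commute with $g_1, \ldots, g_d$. Put
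$$\xi = \sum_{i<d} E_{i,i+1}, \qquad \eta = \sum_{i<d} E_{i+1,i}, \qquad \zeta = \sum_i g_i E_{ii}.$$
Then $E_{ij} = \eta^{i-1} (1 - \eta \xi) \xi^{j-1}$ and $g_i = \sum_j E_{ji} \zeta E_{ij}$. So Tietze transformations effectively give a finite subset $U$ of the fixed free algebra $\Lambda = \mathbb{F}_2 \langle \xi, \eta, \zeta \rangle$ such that $B = \Lambda / (U)$.

Using (S1), fix a finite presentation of $\St_5(\Lambda)$, with generating set $X$. Fix also words representing $x_{ij}(a)$ for $a \in \{1, \xi, \eta, \zeta\}$, and let $s$ be the word for $x_{12}(1)$. The Steinberg relations then allow us to compute a word representing $x_{ij}(a)$ for any $a \in \Lambda$. Define $Q_\M$ by adding the relators $x_{ij}(u)$, for all $u \in U$ and $i \neq j$.

By the Steinberg relations, the elements $a \in \Lambda$ such that all $x_{ij}(a)$ are trivial in $Q_\M$ form a two-sided ideal. Hence $Q_\M = \St_5(B)$. The map $a \mapsto x_{12}(a)$ embeds the additive group of $B$ in $Q_\M$, as one sees in $\mathrm{GL}_5(B)$. Now the statement follows from Proposition \ref{pr:ring} and (S2).

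\hfill $\square$

\begin{cor}
No total algorithm separates finite presentations of the trivial group from finite presentations of non-trivial finite groups. The largest order $g(n)$ of a finite group with a presentation of length at most $n$ eventually exceeds every computable function.
\end{cor}
{\it Proof.} The first statement follows from Subsection \ref{subs:machines}. Let $b(j)$ be the longest running time of a halting two-letter Turing machine with $j$ states. By \cite{Rado}, $b$ eventually exceeds every computable function. Treating halting as acceptance, we get from Theorem \ref{th:finite} a computable increasing function $\ell$ with $g(\ell(j)) \geq b(j)$. Let $f$ be computable and increasing. If $j$ is large and $\ell(j) \leq n < \ell(j+1)$, then $g(n) \geq b(j) > f(\ell(j+1)) \geq f(n)$.

\hfill $\square$

\section{The range of decidability}
\label{sec:range}

\subsection{Subgroups of products of free groups}

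Let $\theta = (c, \varepsilon) : E \to B \rtimes Q$ be a homomorphism of groups, where $B$ is a left $Q$-module, and let $d \geq 2$. Since $c(gg') = c(g) + \varepsilon(g) c(g')$, the formula
\begin{equation}
\label{eq:sum}
\Theta(g_1, \ldots, g_d) = \big( c(g_1) + \cdots + c(g_d),\ \varepsilon(g_1) \big)
\end{equation}
defines a homomorphism to $B \rtimes Q$ from the subgroup of $E^d$ given by $\varepsilon(g_1) = \cdots = \varepsilon(g_d)$.

In this section $E$ is the free group on $X \cup \{y\}$, where $X$ is from Theorem \ref{th:finite} and $y$ is a new letter. For $w \in E$, denote by $w_{(i)}$ the copy of $w$ in the $i$-th factor of $E^d$. Given a machine $\M$, let $H_\M \leq E^d$ be generated by
$$(x, \ldots, x), \qquad z_{(i)}, \qquad y_{(i)} y_{(j)}^{-1}, \qquad (y s y s^{-1})_{(1)},$$
where $x \in X$, $z \in Z_\M$ and $i,j \in [1,d]$. This subgroup is subdirect. Let $P$ be the subgroup of index $2$ in $E^d$ on which the total exponent sum of $y$ is even.

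\begin{lemma}
\label{le:test}
If $\M$ rejects then $H_\M = P$. If $\M$ accepts then $H_\M$ has infinite index in $E^d$, but its projection to any $d-1$ factors has finite index.
\end{lemma}
{\it Proof.} Being subdirect, $H_\M$ contains the normal closure of $Z_\M$ in each factor. If $\M$ rejects, this is the normal closure of $X$. The quotient of $E^d$ by these subgroups is $\Z^d$. The image of $H_\M$ in it is generated by the differences of the basis vectors and by $(2,0,\ldots,0)$. So $H_\M = P$.

Suppose that $\M$ accepts, and put $Q = Q_\M$. The projection of $H_\M$ which omits the $j$-th factor is subdirect, and contains $y_{(i)}$ and all $z_{(i)}$ for $i \neq j$. The normal closure of $Z_\M \cup \{y\}$ has index $|Q| < \infty$ in $E$. So this projection has finite index.

Define $\theta : E \to \Z[Q] \rtimes Q$ by $\theta(x) = (0,x)$ for $x \in X$ and $\theta(y) = (1,1)$. The homomorphism (\ref{eq:sum}) is defined on $H_\M$. It sends the four kinds of generators to $(0,x)$, $(0,1)$, $(0,1)$ and $(1+s,1)$. Hence $\Theta(H_\M) \leq J \rtimes Q$, where $J$ is the left ideal $\Z[Q](1+s)$. As $s$ has order $2$, we have $J(1-s) = 0$ and $1 - s \neq 0$. So $J$ contains no non-zero integer. Since $\Theta(y_{(1)}^N) = (N,1)$, no non-trivial power of $y_{(1)}$ lies in $H_\M$.

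\hfill $\square$

\subsection{Arbitrary residually free groups}

We carry these examples over by means of a virtual retraction, obtained as in \cite{BW}. Generators of the preimage of $H_\M$ have to be written down without knowing how $\M$ behaves, and this is what the second part of the next lemma provides.

\begin{lemma}
\label{le:lift}
Let $G$ be a f.g. residually free group and $2 \leq d \leq m(G)$. There is a subgroup $G_0$ of finite index in $G$, which is full and subdirect in a product (\ref{eq:product}), with the following properties.
\begin{enumerate}
\item For $i \in [1,d]$ there are subgroups $E_i \leq G_0 \cap L_i$ isomorphic to $E$, and retractions $\rho_i : L_i \to E_i$. They define a retraction of $G_0$ onto $E^d = E_1 \times \cdots \times E_d$, whose kernel we denote by $K$.
\item If $G$ is finitely presentable, then there is a finite set $S \subset K$ such that $\langle S, H \rangle = KH$ for every subdirect $H \leq E^d$.
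\end{enumerate}
\end{lemma}
{\it Proof.} Embed $G$ as a full subdirect subgroup of a product (\ref{eq:product}). Then $n \geq d$ by Lemma \ref{le:m}. For $i \in [1,d]$ choose a copy $E_i$ of $E$ in $G \cap L_i$. By Theorem \ref{th:limit}, it is a retract of a subgroup $L_i'$ of finite index in $L_i$. Put
$$G_0 = \{g \in G \mid p_i(g) \in L_i',\ i \in [1,d]\},$$
and replace every $L_i$ by $p_i(G_0)$. This proves (1). For $i > d$ let $E_i$ and $\rho_i$ be trivial.

Suppose that $G$ is finitely presentable. Let $W_i$ be given by Lemma \ref{le:nilp} for $G_0$, and put $C_i = W_i \cap \ker \rho_i \leq K$. The group $\ker \rho_i / C_i$ embeds in $L_i / W_i$, so it is f.g. and virtually nilpotent. Hence $L_i / C_i$ is finitely presentable, and $C_i$ is the normal closure in $L_i$ of a finite set. The group $K / \prod_i C_i$ embeds in $A \times \prod_i L_i / W_i$, so it is f.g.

Choose a finite set $S \subset K$ which contains normal generators of each $C_i$, generates $K$ modulo $\prod_i C_i$, and generates $G_0$ together with $E^d$. If $H \leq E^d$ is subdirect then
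$$p_i(\langle S, H \rangle) = \langle p_i(S), E_i \rangle = L_i, \qquad i \in [1,n].$$
So $\langle S, H \rangle$ contains every $C_i$, and therefore contains $K$.

\hfill $\square$

\begin{theorem}
\label{th:main}
Let $k \geq 1$ and let $G$ be a residually free group of type $\F_k$.
\begin{enumerate}
\item There is a total algorithm deciding whether $|G:H| < \infty$ for the subgroups $H$ of type $\F_k$ if and only if $G$ does not contain $F_2^{k+1}$.
\item There is a total algorithm computing $|G:H|$ for the subgroups $H$ of type $\F_k$ if and only if $G$ does not contain $F_2 \times F_2$.
\end{enumerate}
\end{theorem}
{\it Proof.} The algorithms are given by Theorems \ref{th:total} and \ref{th:index}. In each of the remaining cases we show that a total algorithm would separate accepting machines from rejecting ones.

\smallskip

(1) Suppose that $m(G) > k$, and apply Lemma \ref{le:lift} with $d = k+1$. If $k \geq 2$, let $S$ be as in that lemma. If $k = 1$, choose a finite set $S \subset K$ with $\langle S, P \rangle = KP$; this is possible since $KP$ has index $2$ in $G_0$ and so is f.g. Fix words in the generators of $G$ for the elements of $S$ and for the bases of the $E_i$. Then generators of
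$$H_\M^+ = \langle S, H_\M \rangle \leq K H_\M$$
can be computed from $\M$.

If $\M$ rejects then $H_\M^+ = KP$ by Lemma \ref{le:test}. This subgroup has finite index in $G$, and so it is of type $\F_k$.

If $\M$ accepts then $|G_0 : K H_\M| = |E^d : H_\M| = \infty$, so $H_\M^+$ has infinite index. It remains to check that it is of type $\F_k$. This is clear for $k = 1$. Let $k \geq 2$, so that $H_\M^+ = K H_\M$, and take $I \subseteq [1,n]$ with $|I| = k$. By Lemma \ref{le:test}, $p_I(H_\M)$ has finite index in $p_I(E^d)$. Since $K$ is normal, $p_I(K H_\M)$ has finite index in $p_I(K E^d) = p_I(G_0)$. The latter has finite index in $L_I$ by Theorem \ref{th:vs}(1). Hence $H_\M^+$ is of type $\F_k$ by Theorem \ref{th:vs}(2).

\smallskip

(2) Suppose that $m(G) \geq 2$. For $k = 1$ the statement follows from (1). For $k \geq 2$ apply Lemma \ref{le:lift} with $d = 2$. Let $P_\M \leq E^2$ be generated by $y_{(1)}$, $y_{(2)}$, and all $(x,x)$ and $z_{(1)}$, where $x \in X$ and $z \in Z_\M$. This is Mihailova's subgroup of pairs having the same image in $Q_\M$, where $y$ is sent to $1$. It is subdirect and has index $|Q_\M|$. So
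\begin{equation}
\label{eq:large}
|G : \langle S, P_\M \rangle| = |G : K P_\M| = |G:G_0| \cdot |Q_\M|.
\end{equation}
If $\M$ halts then this index is finite, and the subgroup is of type $\F_k$. The index equals $|G:G_0|$ if $\M$ rejects, and is larger if $\M$ accepts.

\hfill $\square$

\begin{cor}
In a f.g. residually free group $G$ one can decide whether a f.g. subgroup has finite index if and only if $G$ does not contain $F_2 \times F_2$.
\end{cor}

\begin{cor}
Let $G$ be a finitely presented residually free group containing $F_2 \times F_2$. The index of a finite index subgroup of $G$ is not bounded by any computable function of the total length of its generators. Moreover, no total algorithm solves the membership problem uniformly for the finite index subgroups of $G$.
\end{cor}
{\it Proof.} By (\ref{eq:large}) and Theorem \ref{th:finite}, a computable bound on the index would give a computable bound on the running time of accepting machines, and acceptance would be decidable. For the second statement, note that for a halting machine $s_{(1)} \in K P_\M$ if and only if $\M$ rejects.

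\hfill $\square$

\smallskip

In particular, the partial membership algorithms of \cite{BHMS2, BW} admit no computable time bound, already in $F_2 \times F_2$.

\section{Greenberg-Stallings Theorem}
\label{sec:gs}

Say that $G$ has {\it property $\mathrm{GS}_k$} if every subgroup of type $\F_k$ which has finite index in two subgroups $G_1, G_2 \leq G$ also has finite index in $\langle G_1, G_2 \rangle$. This property passes to subgroups. By \cite{NS}, limit groups have $\mathrm{GS}_1$.

\begin{lemma}
\label{le:gs}
For $k \geq 1$ the group $F_2^{k+1}$ does not have $\mathrm{GS}_k$.
\end{lemma}
{\it Proof.} Let $\theta = (c,\varepsilon) : F_2 \to \Z \rtimes \{\pm 1\}$ send a basis to $(1,1)$ and $(0,-1)$. Then (\ref{eq:sum}), with $d = k+1$, maps a subgroup of $F_2^{k+1}$ onto the infinite dihedral group. Its kernel is the Stallings-Bieri group
$$H = \{ (g_1, \ldots, g_{k+1}) \in (\ker \varepsilon)^{k+1} \mid c(g_1) + \cdots + c(g_{k+1}) = 0 \}.$$
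Since $c(\ker \varepsilon) = \Z$, it projects onto the product of any $k$ of the factors $\ker \varepsilon$. So for $k \geq 2$ it is of type $\F_k$ by Theorem \ref{th:vs}. For $k = 1$ it is f.g., being a fibre product of two f.g. groups over $\Z$.

The infinite dihedral group is generated by two subgroups of order $2$. Their preimages $G_1$ and $G_2$ contain $H$ with index $2$, while $|\langle G_1, G_2 \rangle : H| = \infty$.

\hfill $\square$

\begin{theorem}
\label{th:gs}
Let $k \geq 1$. A f.g. residually free group $G$ has $\mathrm{GS}_k$ if and only if it does not contain $F_2^{k+1}$.
\end{theorem}
{\it Proof.} Necessity is Lemma \ref{le:gs}. Suppose that $m(G) \leq k$, and let $H$ be of type $\F_k$ and of finite index in $G_1$ and $G_2$. We may assume that $G = \langle G_1, G_2 \rangle$, and that $G$ is full and subdirect in a product (\ref{eq:product}) with $n \leq k$. By Theorem \ref{th:limit}(3), each $p_i(H)$ has finite index in $L_i$.

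We claim that $H$ is full. Suppose that $H \cap L_i = 1$. Lemma \ref{le:full}, applied with the factors $p_1(H), \ldots, p_n(H)$, gives $j \neq i$ such that $H \cap \ker p_j \leq \ker p_i$. As $L_i$ is torsion-free, the same inclusion holds for $G_1$ and $G_2$. So on each of these two groups $p_i$ factors through $p_j$, and the two induced homomorphisms agree on $p_j(H)$. Let $N \leq p_j(H)$ be a normal subgroup of finite index in $L_j$, and let $\varphi : N \to L_i$ be their common restriction. The identity
$$\varphi\big(p_j(g)\, x\, p_j(g)^{-1}\big) = p_i(g)\, \varphi(x)\, p_i(g)^{-1}, \qquad x \in N,$$
holds for $g \in G_1 \cup G_2$, and hence for all $g \in G$. Therefore the non-trivial group $G \cap L_i$ centralizes $\varphi(N)$. This is impossible, since $\varphi(N)$ has finite index in $L_i$. The claim follows.

Thus $\overline{H}$ has finite index in $\prod_i p_i(H)$, by Theorem \ref{th:vs} if $n \geq 2$, and so in $\overline{G}$. Suppose that $|G:H| = \infty$. By (\ref{eq:index}) there is a homomorphism $\chi : A \to \Q$ which vanishes on $H \cap A$ but not on $G \cap A$. It vanishes on $G_1 \cap A$ and $G_2 \cap A$ as well. So $\chi p_0$ induces homomorphisms $\overline{G_1} \to \Q$ and $\overline{G_2} \to \Q$, which agree on $\overline{H}$.

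Restrict them to a normal subgroup of finite index in $\overline{G}$ which is contained in $\overline{H}$. The restriction is invariant under $\overline{G_1}$ and $\overline{G_2}$, so it extends to a homomorphism $\nu : \overline{G} \to \Q$. Regard $\nu$ as a homomorphism on $G$. Then $\chi p_0 - \nu$ vanishes on a subgroup of finite index in $H$, hence on $G_1$ and $G_2$, and hence on $G$. But on $G \cap A$ it coincides with $\chi$, a contradiction.

\hfill $\square$

\end{document}
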